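\documentclass[12pt,oneside,reqno]{amsart}

\usepackage{amssymb,amsthm,amsmath}
\usepackage{fullpage}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem*{nonumtheorem}{Theorem}

\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}

\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\F}{\mathbb F}
\newcommand{\calO}{\mathcal O}
\renewcommand{\phi}{\varphi}
\newcommand{\defi}[1]{\textsf{#1}}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\Sel}{Sel}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Tr}{Tr}

\begin{document}

\title[The $2$-Selmer signature map without reciprocity]
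{The $2$-Selmer signature map of a number field without reciprocity laws or class fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Dummit and Voight used class field theory to show that the $2$-Selmer signature map of a number field has maximal totally isotropic image. We give a short proof that relies only on the finiteness of the class number, the structure of local and global unit groups, and linear algebra over $\F_2$. Isotropy and maximality come together from one count of norms from quadratic extensions. Hilbert's product formula is not assumed, and follows as a corollary.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Fix a number field $K$ with $r_1$ real and $r_2$ complex places, and put $n=r_1+2r_2$. The case $r_1=0$ is allowed. Write $\rho$ and $\rho^+$ for the $2$-ranks of the class group $C_K$ and the narrow class group $C_K^+$. If $Z\subseteq K^*$ is the group of elements with even valuation at every finite place, then
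$$
\Sel_2(K)=Z/K^{*2}
$$
is the \defi{$2$-Selmer group} of $K$. Taking signs at the real places, and residues modulo $4$ up to squares, gives the \defi{$2$-Selmer signature map}
$$
\phi:\Sel_2(K)\to V_\infty\perp V_2 ,
$$
whose target carries the product of the real and $2$-adic Hilbert symbols. We give a new proof of the following result of Dummit and Voight \cite[Theorem 6.1]{DV}, which is Theorem \ref{thm:main} below.

\begin{nonumtheorem}
The subspace $\im\phi$ equals its orthogonal complement in $V_\infty\perp V_2$. It is therefore maximal totally isotropic. Moreover, $\dim(\im\phi\cap V_\infty)=\rho^+-\rho$.
\end{nonumtheorem}

The proof in \cite{DV} draws on class field theory three times. Local class field theory makes the form nondegenerate, and Hilbert's product formula makes the image isotropic. The Hilbert class field and its narrow analogue then supply the dimensions of the relevant kernels, which give maximality and the last assertion. Other routes go through Poitou--Tate duality, or through Hecke's analytic treatment of quadratic reciprocity (see Remarks \ref{rem:history1} and \ref{rem:history2}).

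None of these is used here. We take a large finite set $\Sigma$ of places, and compare the space $X$ of $\Sigma$-units modulo squares with its orthogonal complement in $\bigoplus_{v\in\Sigma}K_v^*/K_v^{*2}$. Call a vector a \emph{part} of $x$ if it is obtained by replacing some of the local components of $x$ by zero. The argument has three steps.
\begin{enumerate}
\item Counting units in $K(\sqrt z)$ shows that each nonzero $z\in X$ has a nonzero part in $X^\perp$.
\item Over $\F_2$, any subspace $X$ of half the ambient dimension with this property satisfies $X=X^\perp$.
\item This equality descends to the subquotient $V_\infty\perp V_2$, where $X$ becomes $\im\phi$.
\end{enumerate}
The second step is what takes the place of both the reciprocity law and the existence of class fields. We never need the dimension of $\Sel_2(K)$ or of $\ker\phi$. Beyond basic facts on the decomposition of primes, the only results quoted are (F1)--(F3) in Section \ref{sec:squares}. In particular, the properties of the Hilbert symbol that we need are all proved.

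\subsection*{Organization}

Section \ref{sec:squares} treats square classes and the Hilbert symbol, and Section \ref{sec:signature} constructs the signature spaces and the map $\phi$. Section \ref{sec:units} contains the count of norms and the equality $X=X^\perp$. In Section \ref{sec:image} we deduce the theorem, record some consequences, and discuss earlier work. The linear algebra of step (2), which is independent of the rest of the paper, is in Appendix \ref{sec:appendix}.

\section{Square classes and the Hilbert symbol}\label{sec:squares}

For a field $F$ of characteristic $0$, put $G(F)=F^*/F^{*2}$. We regard such groups as vector spaces over $\F_2$, and we identify $\{\pm1\}$ with $\F_2$. We use the following facts \cite[I.6.3, I.11.7, II.5.7]{Neu}, in which $\mu$ denotes a finite cyclic group of even order.

\begin{itemize}
\item[(F1)] The class group of a number field is finite.
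\item[(F2)] If $T$ is a finite set of places of a number field $F$ containing the infinite places, then the group of $T$-units is isomorphic to $\mu\times\Z^{\#T-1}$. Since any square root in $F$ of a $T$-unit is a $T$-unit, the image of this group in $G(F)$ has dimension $\#T$.
\item[(F3)] If $F$ is a finite extension of $\Q_p$, then $F^*\simeq\Z\times\mu\times\Z_p^{[F:\Q_p]}$. Hence $\dim G(F)=2+\delta$, where $\delta=[F:\Q_2]$ if $p=2$ and $\delta=0$ otherwise.
\end{itemize}

The next lemma is standard (cf.\ \cite[Chapter VII, \S3]{Lam}). We shall apply it once locally and once globally.

\begin{lemma}\label{lem:norm}
Let $L=F(\sqrt z)$ be a quadratic extension of $F$. The natural map $G(F)\to G(L)$ has one-dimensional kernel, spanned by $z$. Its image is the kernel of the norm $N:G(L)\to G(F)$.
\end{lemma}

\begin{proof}
For $x,y\in F$ we have $(x+y\sqrt z)^2\in F$ exactly when $xy=0$, which gives the first claim. Elements of $F$ have square norm. Conversely, suppose $N\xi=c^2$ with $c\in F^*$, and choose the sign of $c$ so that $\xi+c\ne0$. Then
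$$
(\xi+c)^2=\xi\,(\Tr\xi+2c),
$$
so $\xi$ has the same class in $G(L)$ as $\Tr\xi+2c\in F^*$.
\end{proof}

Let $v$ be a place of $K$ and put $G_v=G(K_v)$. For $\alpha,\beta\in K_v^*$, the \defi{Hilbert symbol} $(\alpha,\beta)_v$ is $+1$ if $w^2=\alpha x^2+\beta y^2$ has a nonzero solution over $K_v$, and is $-1$ otherwise. It is visibly symmetric and depends only on square classes. It equals $+1$ exactly when $\beta$ is a norm from $K_v(\sqrt\alpha)$.

\begin{proposition}\label{prop:hilbert}
The Hilbert symbol is a nondegenerate symmetric bilinear form on $G_v$.
\end{proposition}

\begin{proof}
By symmetry, it suffices to show that the norms from any quadratic extension $L$ of $K_v$ form a hyperplane in $G_v$. This is clear for infinite $v$. For finite $v$, (F3) gives $\dim G_v=2+\delta$ and $\dim G(L)=2+2\delta$. By Lemma \ref{lem:norm} the kernel of $N:G(L)\to G_v$ has dimension $1+\delta$, so its image also has dimension $1+\delta$.
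\end{proof}

\section{The signature spaces and the signature map}\label{sec:signature}

A finite place is \defi{even} if it divides $2$, and \defi{odd} otherwise. For finite $v$, let $\calO_v$ be the valuation ring of $K_v$, let $U_v=\calO_v^*$, and let
$$
A_v=U_v/U_v^2\subset G_v
$$
be the hyperplane of classes of even valuation. For infinite $v$ put $A_v=G_v$, so that $A_v^\perp=0$.

\begin{lemma}\label{lem:local}
For finite $v$, the line $A_v^\perp$ consists of the classes of the units lying in $1+4\calO_v$. Hence $A_v^\perp\subseteq A_v$, with equality for odd $v$, while for even $v$
$$
A_v/A_v^\perp=U_v/(1+4\calO_v)U_v^2 .
$$
\end{lemma}

\begin{proof}
Let $u=1+4a$, with $a\in\calO_v$, be a nonsquare unit. Then $K_v(\sqrt u)$ is generated by a root of $x^2-x-a$, whose discriminant is the unit $u$. So this extension is unramified, and its norms have even valuation. The hyperplane $u^\perp$ is therefore $A_v$, which means that $u$ spans $A_v^\perp$.

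It remains to see that such a $u$ exists. The map $x\mapsto x^2-x$ on the finite residue field is not injective, so it misses the residue of some $a\in\calO_v$. The reduction of $x^2-x-a$ is then irreducible, hence separable, so $1+4a$ is a nonsquare unit.
\end{proof}

Thus the Hilbert symbol induces a nondegenerate form on $A_v/A_v^\perp$ for every $v$, and this quotient is zero unless $v$ is real or even.

\begin{definition}\label{def:signature}
The \defi{archimedean} and \defi{$2$-adic signature spaces} are the orthogonal sums
$$
V_\infty=\bigoplus_{v\text{ real}}K_v^*/K_v^{*2}
\qquad\text{and}\qquad
V_2=\bigoplus_{v\text{ even}}U_v/(1+4\calO_v)U_v^2 ,
$$
so that $V_\infty\perp V_2=\bigoplus_v A_v/A_v^\perp$. A class in $\Sel_2(K)$ localizes to an element of $A_v$ at each $v$. Reducing these elements modulo $A_v^\perp$ defines $\phi:\Sel_2(K)\to V_\infty\perp V_2$.
\end{definition}

These are the spaces, forms and map of \cite[\S\S2, 4, 5]{DV}. There, an element of $Z$ is first multiplied by a square to make it a unit at the even places, which does not change its local square classes.

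\section{The image of the \texorpdfstring{$\Sigma$}{Sigma}-units}\label{sec:units}

Using (F1), choose a finite set $\Sigma$ of places of $K$ that contains the infinite places, the even places, and enough primes to generate $C_K$. Put $s=\#\Sigma$. The orthogonal sum $G=\bigoplus_{v\in\Sigma}G_v$ is nondegenerate by Proposition \ref{prop:hilbert}. The local degrees at the even places add up to $n$, so (F3) gives
\begin{equation}\label{eq:dimG}
\dim G=r_1+2(s-r_1-r_2)+n=2s .
\end{equation}

Let $X\subseteq G(K)$ consist of the classes with even valuation at every place outside $\Sigma$. The ring of $\Sigma$-integers is a principal ideal domain, so each such class is represented by a $\Sigma$-unit. By (F2),
\begin{equation}\label{eq:dimX}
\dim X=s .
\end{equation}

\begin{lemma}\label{lem:count}
Let $z\in X$ be a nontrivial class, and let $t$ be the number of places in $\Sigma$ at which $z$ is not a square. Let $X_z\subseteq X$ be the subspace of classes that are norms from $L=K(\sqrt z)$. Then
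$$
\dim(X/X_z)\le t-1 .
$$
\end{lemma}

\begin{proof}
The set $T$ of places of $L$ above $\Sigma$ has $2s-t$ elements. By (F2), the $T$-units span a subspace $Y\subseteq G(L)$ of dimension $2s-t$, and the norm maps $Y$ into $X_z$.

By Lemma \ref{lem:norm}, a class in the kernel of $N:Y\to X_z$ is represented by some $a\in K^*$. Then $a$ has even valuation at every place of $L$ outside $T$. The extension $L/K$ is unramified outside $\Sigma$, because $z$ is represented by a $\Sigma$-unit and $\Sigma$ contains the even places. Hence $a\in X$. The kernel therefore lies in the image of $X$ in $G(L)$, which has dimension $s-1$ by Lemma \ref{lem:norm}. It follows that
\[
\dim X_z\ge(2s-t)-(s-1)=s-(t-1). \qedhere
\]
\end{proof}

In particular $t\ge1$. So the localization map $X\to G$ is injective, and from now on we regard $X$ as a subspace of $G$.

\begin{proposition}\label{prop:selfdual}
In $G$ we have $X=X^\perp$.
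\end{proposition}

\begin{proof}
Let $z$, $t$ and $X_z$ be as in Lemma \ref{lem:count}. The parts of $z$ form the subspace of $G$ spanned by the local components $z_v$, and this subspace has dimension $t$. A norm from $K(\sqrt z)$ is a norm from each $K_v(\sqrt z)$, so every $z_v$ is orthogonal to $X_z$. The form on $G$ thus gives a linear map from the space of parts of $z$ to the dual of $X/X_z$. Since $\dim(X/X_z)<t$, this map has nonzero kernel. In other words, $z$ has a nonzero part in $X^\perp$. In view of \eqref{eq:dimG} and \eqref{eq:dimX}, Proposition \ref{prop:criterion} gives $X=X^\perp$.
\end{proof}

\section{The image of the signature map}\label{sec:image}

\begin{theorem}[Dummit--Voight]\label{thm:main}
The subspace $S=\im\phi$ of $V_\infty\perp V_2$ satisfies $S=S^\perp$. It is therefore maximal totally isotropic. Moreover, $\dim S=r_1+r_2$ and
$$
\dim(S\cap V_\infty)=\rho^+-\rho .
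$$
\end{theorem}

\begin{proof}
Put $A=\bigoplus_{v\in\Sigma}A_v\subseteq G$. By Section \ref{sec:signature} we have $A^\perp\subseteq A$ and $A/A^\perp=V_\infty\perp V_2$. Also $\Sel_2(K)=X\cap A$, and $\phi$ is reduction modulo $A^\perp$. By Proposition \ref{prop:selfdual}, the vectors of $A$ orthogonal to $X\cap A$ form the subspace
$$
(X\cap A)^\perp\cap A=(X+A^\perp)\cap A=(X\cap A)+A^\perp .
$$
Modulo $A^\perp$ this says that $S^\perp=S$. Each finite place of $\Sigma$ contributes one dimension to $A^\perp$, so $\dim S=\frac12\dim(A/A^\perp)=s-\dim A^\perp=r_1+r_2$.

Let $\sgn_\infty:K^*\to V_\infty$ be the sign map. It is surjective, and its kernel is the group $K^{*+}$ of totally positive elements. The space $S\cap V_\infty=S^\perp\cap V_\infty$ is the orthogonal complement of $\sgn_\infty(Z)$ in $V_\infty$, so it has the same dimension as $K^*/ZK^{*+}$. Let $I$ be the group of fractional ideals, $P$ the subgroup of principal ideals, and $P^+$ the subgroup of those with a totally positive generator. Then $(\alpha)\in P^+I^2$ exactly when $\alpha\in ZK^{*+}$, so
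$$
K^*/ZK^{*+}\simeq PI^2/P^+I^2 .
$$
By definition $\dim(I/P^+I^2)=\rho^+$ and $\dim(I/PI^2)=\rho$, so this space has dimension $\rho^+-\rho$.
\end{proof}

As in \cite{DV}, the theorem contains the inequality of Armitage and Fr\"ohlich \cite{AF}.

\begin{corollary}
The $2$-ranks satisfy $\rho^+-\rho\le\lfloor r_1/2\rfloor$.
\end{corollary}

\begin{proof}
The subspace $S\cap V_\infty$ is totally isotropic in the nondegenerate space $V_\infty$, which has dimension $r_1$.
\end{proof}

The two global facts from which \cite{DV} derives isotropy and maximality now follow as consequences.

\begin{corollary}\label{cor:reciprocity}
For all $\alpha,\beta\in K^*$ we have $\prod_v(\alpha,\beta)_v=1$. Also, $\dim\ker\phi=\rho$.
\end{corollary}

\begin{proof}
Choose $\Sigma$ so large that $\alpha$ and $\beta$ are $\Sigma$-units. The product over $v\in\Sigma$ is $1$ by Proposition \ref{prop:selfdual}, and every other factor is $1$ by Lemma \ref{lem:local}.

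Sending $z\in Z$ to the class of the ideal whose square is $(z)$ gives a surjection $\Sel_2(K)\to C_K[2]$ with kernel $\calO_K^*/\calO_K^{*2}$. Hence $\dim\Sel_2(K)=\rho+r_1+r_2$, and we subtract $\dim S$.
\end{proof}

\begin{remark}\label{rem:history1}
The rank formulas behind the proof in \cite{DV} go back to Hilbert and Furtw\"angler. Hecke \cite[Chapter VIII]{Hec} obtains them without general class field theory. He first proves quadratic reciprocity in $K$ with theta functions and Gauss sums, and then argues with $L$-series. Lemmermeyer \cite{Le1} gives a modern account based on class field theory.

The statement of Proposition \ref{prop:selfdual} is a well-known case of global duality. Chinburg and Zhang \cite{CZ} use it to construct self-dual codes, and the link between the signature map and Poitou--Tate duality is noted in \cite{BVV}. The passage from a self-dual subspace of $G$ to one of $A/A^\perp$ is a standard device in the study of Selmer groups (cf.\ \cite[\S2]{KMR}). What we contribute is the proof of Proposition \ref{prop:selfdual}.
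\end{remark}

\begin{remark}\label{rem:history2}
Proposition \ref{prop:hilbert} and Lemma \ref{lem:local} are classical \cite[\S63]{OM}. Lemma \ref{lem:count} is a form of the first inequality of class field theory for a quadratic extension, with Lemma \ref{lem:norm} in place of the usual Herbrand quotient. Its ancestor is Gauss's bound on the number of genera, and the idea of extracting a reciprocity law from such a bound is that of Gauss's second proof (see \cite{Le2}). Playing the first inequality against a count of $\Sigma$-units is also the idea of Chevalley's proof of the second inequality \cite{Ch}. O'Meara \cite[\S\S65, 71]{OM} develops the quadratic theory algebraically along those lines, proving both inequalities before turning to reciprocity. Here everything after the first inequality is replaced by Proposition \ref{prop:criterion}. We do not know an earlier source for this deduction.
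\end{remark}

\appendix

\section{A criterion for self-duality in orthogonal direct sums over \texorpdfstring{$\F_2$}{F2}}\label{sec:appendix}

In this appendix $G=\bigoplus_v G_v$ is any finite orthogonal sum of finite-dimensional nondegenerate symmetric bilinear spaces over $\F_2$. A vector $y$ is a \defi{part} of $x$ if $y_v\in\{0,x_v\}$ for every $v$. The \defi{weight} of $x$ is the number of its nonzero components.

Call a subspace \defi{graded} if it has the form $D=\bigoplus_v D_v$ with $D_v\subseteq G_v$. A graded subspace contains all parts of its elements, and its orthogonal complement is graded. Since the field is $\F_2$, the parts of $x$ form the graded subspace $\bigoplus_v\F_2x_v$.

\begin{proposition}\label{prop:criterion}
Let $X\subseteq G$ be a subspace with $\dim X=\frac12\dim G$. If every nonzero element of $X$ has a nonzero part in $X^\perp$, then $X=X^\perp$.
\end{proposition}

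\begin{proof}
We first show that every nonzero $y\in X^\perp$ has a nonzero part in $X$. Suppose some such $y$ does not. The graded subspace of parts of $y$ then meets $X$ trivially. By adjoining vectors from the summands $G_v$ one at a time, enlarge it to a graded subspace $D$ with $G=D\oplus X$. Then $D^\perp\cap X^\perp=0$. A nonzero element of $D^\perp\cap X$ would have a nonzero part in $D^\perp\cap X^\perp$, because $D^\perp$ is graded. Hence $D^\perp\cap X=0$. Both $D^\perp$ and $X$ have dimension $\frac12\dim G$, so $D^\perp+X=G$, and therefore $D\cap X^\perp=0$. But $y$ lies in $D\cap X^\perp$, a contradiction.

Now suppose that $X\not\subseteq X^\perp$, and choose $x\in X\setminus X^\perp$ of least weight. By hypothesis $x$ has a nonzero part $y\in X^\perp$, and necessarily $y\ne x$. By the first paragraph, $y$ has a nonzero part $x'\in X$. Thus $x'$ is a part of $x$ other than $0$ and $x$, so $x'$ and $x-x'$ are elements of $X$ of smaller weight than $x$. Both lie in $X^\perp$ by minimality, and hence so does their sum $x$, a contradiction. Therefore $X\subseteq X^\perp$, and the two spaces have the same dimension.
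\end{proof}

\begin{remark}
When every $G_v$ is a line, the argument reduces to familiar ideas about matroids (see \cite{Ox}): the bases of the dual are the complements of the bases, the bases determine the circuits, and the circuits of a binary matroid span its cycle space. The restriction to $\F_2$ matters. In $\F_3^2$ with the dot product, the line spanned by $(1,1)$ and its orthogonal complement meet the same graded subspaces nontrivially, but they are different lines.
\end{remark}

\end{document}
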